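\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\numberwithin{equation}{section}

\begin{document}
\title[Character values and the centralizer bound]
{Character values of symmetric groups and the centralizer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a permutation of $n$ letters with centralizer $Z(\sigma)$, and write the largest value of $\chi(\sigma)^2$ over the irreducible characters $\chi$ as $e^{-\Delta}|Z(\sigma)|$. Using the abacus and the Heisenberg action on the Fock space, we determine $\Delta$ for every $\sigma$ in terms of an extremal problem for measures on the circle. The result is exact up to a factor which is at most logarithmic, and is bounded when $\Delta$ has its maximal order $\sqrt n$. This extends a theorem of Vershik and Kerov from the identity to all conjugacy classes, and answers a question of Sawin. As a corollary, $\Delta\le cn^{1/3}$ forces a cycle of length at least $cn/\Delta$, and the exponent $1/3$ is optimal.
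\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma\in S_n$ $(n\ge2)$ be a permutation of cycle type $\mu=(1^{m_1},2^{m_2},\cdots)$, and let $z_\mu=\prod_k k^{m_k}m_k!$ be the order of its centralizer. The irreducible characters of $S_n$ satisfy $\sum_\lambda\chi^\lambda(\mu)^2=z_\mu$, which gives the \emph{centralizer bound} $\chi^\lambda(\mu)^2\le z_\mu$. We measure the loss in this bound by the number $\Delta(\mu)$ defined by
\begin{equation}
\max_{\lambda}\chi^\lambda(\mu)^2=e^{-\Delta(\mu)}z_\mu .
\end{equation}
Since $n$ has at most $e^{\pi\sqrt{2n/3}}$ partitions, we have $0\le\Delta(\mu)\le\pi\sqrt{2n/3}$. In what follows, $c$ and $C$ denote positive absolute constants, which may change from line to line.

Our aim is to read off the size of $\Delta(\mu)$ from the cycle type. The problem was raised by Sawin \cite{Sa}. He asked for which permutations the centralizer bound is nearly attained, and expected that such a permutation must contain relatively long cycles.

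For the identity, the answer is the theorem of Vershik and Kerov \cite{VK} on the largest character degree, which says that $c\sqrt n\le\Delta(1^n)\le C\sqrt n$. At the other extreme, an $n$-cycle has $\Delta=\log n$. When all cycles have the same length $k$, the character values are computed by the abacus with $k$ runners (see \cite{JK,FL}), and the problem reduces to one about degrees. For general classes there are strong estimates for the ratio of a character value to the degree, such as those of Roichman \cite{Ro}, Larsen and Shalev \cite{LS}, and F\'eray and \'Sniady \cite{FS}. These are not designed to detect a factor $e^{O(\sqrt n)}$ in the centralizer bound, and we know of no earlier determination of $\Delta(\mu)$ for general $\mu$.

It turns out that the answer depends on how the different cycle lengths interact. Set
\begin{equation}\label{W}
W(\mu)=\sum_{k=1}^n\log(1+m_k)+\min_\nu\left\{\|\nu\|+\sum_{k=1}^n\Big(\sqrt{m_k}-\frac{|\widehat\nu(k)|}{\sqrt k}\Big)^2\right\},
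\end{equation}
where $\nu$ runs over the real signed measures on the circle, $\|\nu\|$ is the total variation, and $\widehat\nu(k)$ is the $k$th Fourier coefficient. Our main result (Theorem \ref{main}) is that
\begin{equation}\label{intromain}
c\,W(\mu)\le\Delta(\mu)\le C\,W(\mu)\log\Big(2+\frac{n}{W(\mu)^2}\Big)
\end{equation}
for every $\mu$. The logarithm cannot be omitted, but it is bounded when $W(\mu)$ has order $\sqrt n$. Hence the centralizer bound is attained up to a factor $e^{o(\sqrt n)}$ if and only if $W(\mu)=o(\sqrt n)$.

This shows that the expectation about long cycles is correct below the scale $n^{1/3}$ and fails above it. If $\Delta(\mu)\le t$, then all but $Ct^3$ of the letters lie in at most $Ct$ cycles. On the other hand, there are permutations with no cycle longer than $n^{1/3}$ for which $\Delta(\mu)\le Cn^{1/3}\log^2n$. More generally, the minimum of $\Delta(\mu)$ over the permutations with no cycle longer than $\ell$ is, up to a factor $C\log^2n$,
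\begin{equation}\label{Phi}
\Phi(n,\ell)=
\begin{cases}
\sqrt{n/\ell} & \text{if $1\le\ell\le n^{1/3}$},\\
n^{1/3} & \text{if $n^{1/3}\le\ell\le n^{2/3}$},\\
n/\ell & \text{if $n^{2/3}\le\ell\le n$}.
\end{cases}
\end{equation}
For each $\delta>0$, the inequality $\Delta(\mu)\le\delta\sqrt n$ even has solutions, for all large $n$, whose cycle lengths are bounded in terms of $\delta$.

For the proof, we regard the numbers $\chi^\lambda(\mu)/\sqrt{z_\mu}$ as the transition matrix between two orthonormal bases of the Fock space. One basis is given by the bead configurations, and the other by the Heisenberg operators, which move beads along the runners. We compare both with the coherent vectors. Along the way we obtain the inequality
\begin{equation}\label{introdurfee}
\chi^\lambda(\mu)^2\le e^{-c\,d(\lambda)}z_\mu ,
\end{equation}
where $d(\lambda)$ is the side of the Durfee square of $\lambda$. It holds for all $\lambda$ and $\mu$.

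Section 2 collects what we need on the abacus and the Fock space, and Section 3 recalls the known case of equal cycle lengths. In Section 4 we prove estimates which are effective when the Durfee square is small, and in Section 5 we prove \eqref{introdurfee}. In Section 6 we deduce \eqref{intromain} and apply it to permutations without long cycles.

\section{Abacus and Fock space}

For a partition $\lambda$, put $X(\lambda)=\{\,\lambda_i-i\mid i\ge1\,\}\subset\Z$. An integer is called a \emph{bead} if it belongs to $X(\lambda)$, and a \emph{gap} otherwise. The residue classes modulo $k$ are the \emph{runners} of the $k$-abacus (cf.\ \cite[\S2.7]{JK}). The side $d(\lambda)$ of the Durfee square is the number of non-negative beads, and also the number of negative gaps. The number of hooks of length $k$ is
\[
h_k=h_k(\lambda)=|\{\,x\in X(\lambda)\mid x-k\notin X(\lambda)\,\}|.
\]

\begin{ex}{\rm
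For $\lambda=(4,3,1)$ we have $X(\lambda)=\{3,1,-2,-4,-5,\cdots\}$, so that $d(\lambda)=2$, $h_2=1$ and $h_4=2$.}
\end{ex}

\begin{lem}\label{hooks}
Let $d=d(\lambda)$ and $k\ge1$.
\begin{itemize}
\item[(1)] We have $h_k\le2d$.
\item[(2)] There are exactly $h_k+k$ beads $x$ such that $x+k$ is a gap.
\item[(3)] If $d\ge20$, then at least $d/48$ integers $k\in[d/48,d]$ satisfy $h_k\ge k/12$.
\end{itemize}
\end{lem}
\pf (1) If $x$ is a bead and $x-k$ is a gap, then $x$ is a non-negative bead or $x-k$ is a negative gap.

(2) Read in increasing order, each of the $k$ runners begins with beads and ends with gaps. So it passes from a bead to a gap once more than it passes from a gap to a bead.

(3) Put $b=\lfloor d/2\rfloor$, and choose independently a uniformly random integer $x_i$ in each interval $[ib,(i+1)b)$ $(i\in\Z)$. With probability at least $1-e^{-d/b}\ge1-e^{-2}$, some $x_i$ with $i<0$ is a gap. The same bound holds, independently, for some $x_i$ with $i\ge0$ to be a bead. When both events occur, there is an $i$ such that $x_i$ is a gap and $x_{i+1}$ is a bead. The expected number of such $i$ is at most $b^{-2}\sum_{k\le d}h_k$. Hence
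\[
\sum_{k\le d}h_k\ge(1-e^{-2})^2b^2\ge d^2/6.
\]
By (1), at least $d/24$ integers $k\le d$ satisfy $h_k\ge d/12$. Fewer than $d/48$ of them are smaller than $d/48$. \qed\vskip3mm

Let $\F$ be the completion of the ring of symmetric functions $\C[p_1,p_2,\cdots]$ for the Hall inner product, which we take to be Hermitian and linear in the first variable. The Schur functions $s_\lambda$ and the normalized power sums $e_\mu=p_\mu/\sqrt{z_\mu}$ are two orthonormal bases of $\F$ (see \cite{Mac}). For partitions $\lambda,\mu$ of $n$, we set
\[
P(\lambda,\mu)=|\langle s_\lambda,e_\mu\rangle|^2=\chi^\lambda(\mu)^2/z_\mu .
\]
The operators $a_k=\sqrt k\,\partial/\partial p_k$ and $a_k^*=p_k/\sqrt k$ are adjoint to each other, and $[a_k,a_l^*]=\delta_{kl}$.

We recall the boson-fermion correspondence (see \cite[\S\S14.9--14.10]{Kac} or \cite{Ok}). Write $\T=\mathbb{R}/\Z$, $\zeta=e^{2\pi i\theta}$ and $\widehat\nu(k)=\int_\T\zeta^{-k}d\nu$. The semi-infinite wedges $\zeta^{x_1}\wedge\zeta^{x_2}\wedge\cdots$ with $\{x_1>x_2>\cdots\}=X(\lambda)+j$ $(j\in\Z)$ form an orthonormal basis of a Hilbert space. For each $j$ we identify their closed span with $\F$, by sending the wedge to $s_\lambda$. A vector of $\F$ is understood to lie in the copy $j=0$.

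Let $\psi_x$ be exterior multiplication by $\zeta^x$. It creates a bead at $x$, and its adjoint $\psi_x^*$ removes one. These operators satisfy the canonical anticommutation relations. In particular, $\psi(f)=\sum_x\widehat f(x)\psi_x$ has norm $\|f\|_2$ for $f\in L^2(\T)$. The Murnaghan--Nakayama rule says that
\begin{equation}\label{MN}
\sqrt k\,a_k^*=\sum_{x\in\Z}\psi_{x+k}\psi_x^*,\qquad
\sqrt k\,a_k=\sum_{x\in\Z}\psi_{x-k}\psi_x^* .
\end{equation}

Let $K$ be a finite set of positive integers, and let $\F_K\subset\F$ be the closure of $\C[\,p_k\mid k\in K\,]$. Then $\F=\F_K\otimes\F'_K$, where $\F'_K$ corresponds to the remaining variables. We give $\C^K$ its Euclidean norm $|\cdot|$ and the measure $d\alpha$ equal to $\pi^{-|K|}$ times Lebesgue measure. For $\alpha\in\C^K$, put
\begin{align*}
D(\alpha)&=\exp\sum_k(\alpha_ka_k^*-\bar\alpha_ka_k)
=e^{-|\alpha|^2/2}\,e^{\sum\alpha_ka_k^*}\,e^{-\sum\bar\alpha_ka_k},\\
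\kappa_\alpha&=D(\alpha)1=e^{-|\alpha|^2/2}\exp\sum_k\alpha_kp_k/\sqrt k .
\end{align*}
The last expression defines the \emph{coherent vector} $\kappa_\alpha$ for every square-summable sequence $\alpha$. It is a unit vector, and $a_k\kappa_\alpha=\alpha_k\kappa_\alpha$.

The following facts are standard (see \cite{CG} or \cite[Chapter 1]{Fo}). The exponential series for $D(\alpha)$ converges absolutely on polynomials, and $D(\alpha)$ extends to a unitary operator. For $u,v\in\F_K$, we have
\begin{align}
\int_{\C^K}\langle u,\kappa_\alpha\rangle\langle\kappa_\alpha,v\rangle\,d\alpha&=\langle u,v\rangle,\label{resolution}\\
\int_{\C^K}\langle D(\alpha)u,u\rangle\overline{\langle D(\alpha)v,v\rangle}\,d\alpha&=|\langle u,v\rangle|^2.\label{moyal}
\end{align}
If all parts of $\mu$ lie in $K$, and $L_m$ denotes the $m$th Laguerre polynomial, then
\begin{equation}\label{laguerre}
\langle\kappa_\alpha,e_\mu\rangle=\prod_{k\in K}e^{-|\alpha_k|^2/2}\frac{\alpha_k^{m_k}}{\sqrt{m_k!}},\qquad
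\langle D(\alpha)e_\mu,e_\mu\rangle=\prod_{k\in K}e^{-|\alpha_k|^2/2}L_{m_k}(|\alpha_k|^2).
\end{equation}

\begin{lem}\label{intertwine}
For $\alpha\in\C^K$, define a real trigonometric polynomial $\varphi=\varphi_\alpha$ by
\[
i\varphi=\sum_{k\in K}(\alpha_k\zeta^k-\bar\alpha_k\zeta^{-k})/\sqrt k .
\]
Then $D(\alpha)\psi(f)=\psi(e^{i\varphi}f)D(\alpha)$ for all $f\in L^2(\T)$.
\end{lem}
\pf By continuity, it suffices to take a trigonometric polynomial $f$ and to apply both sides to a basis vector $v$. Let $A=\sum_k(\alpha_ka_k^*-\bar\alpha_ka_k)$. By \eqref{MN}, we have $[A,\psi(f)]=\psi(i\varphi f)$. Hence
\[
\frac{A^j}{j!}\psi(f)v=\sum_{r+s=j}\psi\Big(\frac{(i\varphi)^r}{r!}f\Big)\frac{A^s}{s!}v .
\]
The sum over $j$ converges absolutely and gives the assertion. \qed\vskip3mm

We will also need a covering estimate, which is an instance of Maurey's empirical method \cite{Pi}. All measures below are real signed measures on $\T$. Consider the compact convex set
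\[
\cM(K)=\{\,(\widehat\nu(k))_{k\in K}\mid\|\nu\|\le1\,\}\subset\C^K .
\]

\begin{lem}\label{cover}
Suppose that $K\subset[1,M]$ is non-empty. For every real $s>0$, the set $\cM(K)$ can be covered by at most $\exp(Cs^{3/4}M^{1/4})$ balls of radius $3\sqrt{|K|/s}$.
\end{lem}
\pf If $s<1$, then one ball suffices. So suppose that $s\ge1$, and put $r=\lfloor s\rfloor$. We may assume that $M$ is an integer. Let $\omega_\theta=(e^{-2\pi ik\theta})_{k\in K}$.

For $u\in\C^K$, the function $q(\theta)=\re\langle\omega_\theta,u\rangle$ is a real trigonometric polynomial of degree at most $M$, and the maximum of $\re\langle\,\cdot\,,u\rangle$ on $\cM(K)$ is $\|q\|_\infty$. Bernstein's inequality $\|q'\|_\infty\le2\pi M\|q\|_\infty$ gives $\|q\|_\infty\le2\max_j|q(j/8M)|$. Therefore $\cM(K)$ lies in the convex hull of the $16M$ vectors $\pm2\omega_{j/8M}$.

A point of this hull is the mean of a random one of these vectors. Its mean square distance from the average of $r$ independent copies is at most $4|K|/r\le9|K|/s$. So the possible averages can be taken as centers. Their number is at most $\binom{16M+r}{r}$. If $a\le b$ are the numbers $r$ and $16M$ in increasing order, then the logarithm of this is at most $a\log(2eb/a)\le Ca^{3/4}b^{1/4}\le Cs^{3/4}M^{1/4}$. \qed

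\section{$(k^m)$-case}

This section contains known results, which serve as a comparison for the general case. Let $\mu=(k^m)$ and $n=km$. By \eqref{MN}, the value $\chi^\lambda(\mu)$ is a signed count of the ways to reach $X(\emptyset)$ from $X(\lambda)$ by $m$ moves along the runners of the $k$-abacus. It vanishes unless the $k$-core of $\lambda$ is empty. In that case, if $(\lambda^{(1)},\cdots,\lambda^{(k)})$ is the $k$-quotient of $\lambda$ and $f^\rho$ denotes the degree of $\chi^\rho$, then
\begin{equation}\label{quotient}
|\chi^\lambda(k^m)|=m!\prod_{i=1}^k\frac{f^{\lambda^{(i)}}}{|\lambda^{(i)}|!}
\end{equation}
(see \cite[\S2.7]{JK} and \cite{FL}). For $k=1$, maximizing this is the problem treated in \cite{VK}. For $m\le k$, the maximum is $m!$, and it is attained when each $\lambda^{(i)}$ has at most one box. Hence we obtain

\begin{prop}\label{rect}
If $m\le k$, then $\Delta(k^m)=\log(k^m/m!)$. \qed
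\end{prop}

For a general $\mu$, the moves take place on several abaci at once, and there is no formula like \eqref{quotient}. The next two sections provide estimates in its place.

\section{Small Durfee square case}

Throughout this section, $\lambda$ is a non-empty partition, $d=d(\lambda)$, and $K$ is a finite non-empty set of positive integers. We will show that $s_\lambda$ is nearly orthogonal to $\kappa_\beta$ unless $\beta$ is close to the following compact convex set.

\begin{df}{\rm
Let $\cC_d(K)$ be the set of vectors $(\widehat\nu(k)/\sqrt k)_{k\in K}+\gamma$ in $\C^K$, where $\|\nu\|\le2d$ and $|\gamma|\le\sqrt d$.}
\end{df}

For $u\in\C^K$, put $g_u=\sum_k\bar u_k\zeta^{-k}/\sqrt k$. The support function of $\cC_d(K)$ is
\begin{equation}\label{support}
\eta(u)=\max_{\gamma\in\cC_d(K)}\re\langle\gamma,u\rangle=2d\,\|\re g_u\|_\infty+\sqrt d\,|u| .
\end{equation}
Let $V_d$ be the linear span of the $s_\rho$ with $d(\rho)\le d$. It is stable under each $a_k$, since removing a rim hook does not enlarge the Durfee square.

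\begin{lem}\label{range}
Let $T=\sum_k\bar u_ka_k$. Then $\re\langle Tw,w\rangle\le\eta(u)\|w\|^2$ for all $w\in V_d$.
\end{lem}
\pf Assume that $\|w\|=1$. Counting non-negative beads and negative gaps, we have
\[
\sum_{x\ge0}\|\psi_x^*w\|^2\le d,\qquad\sum_{x<0}\|\psi_xw\|^2\le d .
\]
By \eqref{MN}, we have $T=\sum_{y<x}t_{yx}\psi_y\psi_x^*$, where $(t_{yx})$ is the matrix of multiplication by $g_u$ in the basis $(\zeta^x)$ of $L^2(\T)$. The Hermitian part of this matrix, and that of its transpose, have norm $\|\re g_u\|_\infty$. We split the sum into three parts.

The terms with $x,y\ge0$ contribute
\[
\re\sum_{x,y\ge0}t_{yx}\langle\psi_x^*w,\psi_y^*w\rangle\le d\,\|\re g_u\|_\infty .
\]
Since $\psi_y\psi_x^*=-\psi_x^*\psi_y$ for $x\ne y$, the terms with $x,y<0$ contribute
\[
-\re\sum_{x,y<0}t_{yx}\langle\psi_yw,\psi_xw\rangle\le d\,\|\re g_u\|_\infty .
\]
The remaining terms add up to $\sum_{x\ge0}\psi(f_x)\psi_x^*$, where $f_x=\sum_{y<0}t_{yx}\zeta^y$. There are $k$ pairs $x\ge0>y$ with $x-y=k$, so $\sum_{x\ge0}\|f_x\|_2^2=|u|^2$. Hence these terms contribute at most
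\[
\sum_{x\ge0}\|f_x\|_2\,\|\psi_x^*w\|\le\sqrt d\,|u| .
\]
The lemma now follows from \eqref{support}. \qed

\begin{prop}\label{coherent}
For all $\beta\in\C^K$, we have
\[
|\langle s_\lambda,\kappa_\beta\rangle|\le\exp\Big(-\frac12\dist(\beta,\cC_d(K))^2\Big).
\]
\end{prop}
\pf Let $u\in\C^K$, and let $T$ be as in Lemma \ref{range}. The vector $e^{tT}s_\lambda$ is a polynomial in $t$ with values in $V_d$. Differentiating its squared norm and using Lemma \ref{range}, we get $\|e^Ts_\lambda\|\le e^{\eta(u)}$. Since $e^{T^*}s_\lambda=e^{|u|^2/2}D(u)e^Ts_\lambda$ and $T\kappa_\beta=\langle\beta,u\rangle\kappa_\beta$, it follows that
\[
e^{\re\langle\beta,u\rangle}|\langle s_\lambda,\kappa_\beta\rangle|
=|\langle e^{T^*}s_\lambda,\kappa_\beta\rangle|\le e^{|u|^2/2+\eta(u)} .
\]
Take $u=\beta-\gamma$, where $\gamma$ is the point of $\cC_d(K)$ nearest to $\beta$. Then $\eta(u)=\re\langle\gamma,u\rangle$, and we obtain $|\langle s_\lambda,\kappa_\beta\rangle|\le e^{-|u|^2/2}$. \qed

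\begin{lem}\label{coverC}
Put $N=|K|$. Then $\cC_d(K)$ can be covered by at most $\exp(Cd^{3/4}N^{1/4})$ balls of radius $C\sqrt d$.
\end{lem}
\pf It is enough to cover the vectors $(\widehat\nu(k)/\sqrt k)_{k\in K}$ with $\|\nu\|\le2d$. For $j\in\Z$, let $K_j=K\cap[2^jN,2^{j+1}N)$, so that $|K_j|\le\min(N,2^{j+1}N)$. Apply Lemma \ref{cover} to each non-empty $K_j$, with $M=2^{j+1}N$ and
\[
s=s_j=
\begin{cases}
2^{-j/2}d & \text{if $j\ge0$},\\
2^{|j|/4}d & \text{if $j<0$}.
\end{cases}
\]
This covers the projections of our vectors to $\C^{K_j}$ by balls of squared radius
\[
\frac{(2d)^2}{2^jN}\cdot\frac{9|K_j|}{s_j}\le72\cdot2^{-|j|/4}d .
\]
The logarithm of the number of balls is at most $C2^{-|j|/16}d^{3/4}N^{1/4}$. Both bounds are summable over $j$, so the product of these coverings has the required properties. \qed\vskip3mm

For a partition $\mu=(1^{m_1},2^{m_2},\cdots)$, we write $H(\mu)=\sum_k\log(1+m_k)$.

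\begin{prop}\label{mult}
For all partitions $\lambda,\mu$ of $n\ge1$, we have
\[
P(\lambda,\mu)\le\exp\big(C\,d(\lambda)-c\,H(\mu)\big).
\]
\end{prop}
\pf Let $K=\{\,k\mid m_k>0\,\}$ and $N=|K|$. Let $Y$ be the set of centers in Lemma \ref{coverC}. For each $\beta$ there is a $y\in Y$ with $|\beta-y|\le\dist(\beta,\cC_d(K))+C\sqrt d$, and then
\[
\dist(\beta,\cC_d(K))^2\ge0.99\,|\beta-y|^2-Cd .
\]
Apply \eqref{resolution} to $e_\mu$ and the projection of $s_\lambda$ to $\F_K$. By Proposition \ref{coherent},
\[
P(\lambda,\mu)^{1/2}\le e^{Cd}\sum_{y\in Y}\int_{\C^K}|\langle\kappa_\beta,e_\mu\rangle|\,e^{-0.99|\beta-y|^2/2}\,d\beta .
\]
By \eqref{laguerre} and H\"older's inequality with exponents $3$ and $3/2$, each integral is at most $\prod_{k\in K}(A\,G(m_k))^{1/3}$, where
\[
A=\Big(\frac{4}{3\cdot0.99}\Big)^2<1.82,\qquad
G(m)=\int_0^\infty\Big(\frac{x^me^{-x}}{m!}\Big)^{3/2}dx .
\]
We have $G(1)=\Gamma(5/2)(2/3)^{5/2}<0.49$. For $m\ge2$, the function $x^me^{-x}/m!$ has integral $1$ and maximum at most $(2\pi m)^{-1/2}$, so $G(m)\le(2\pi m)^{-1/4}<0.54$. Thus $A\,G(m)<0.99$ for all $m\ge1$, and $A\,G(m)=O(m^{-1/4})$. Hence there is a $c_1>0$ with $(A\,G(m))^{1/3}\le(1+m)^{-c_1}$ for all $m\ge1$. We obtain
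\[
P(\lambda,\mu)^{1/2}\le\exp\big(Cd+Cd^{3/4}N^{1/4}-c_1H(\mu)\big).
\]
Since $N\le H(\mu)/\log2$, Young's inequality bounds the middle term by $Cd+c_1H(\mu)/2$. \qed

\section{Large Durfee square case}

In this section we prove \eqref{introdurfee}. By Lemma \ref{hooks}, a partition with a large Durfee square has many movable beads on many different abaci. We first show that movable beads make $\langle D(\alpha)s_\lambda,s_\lambda\rangle$ small. The argument is the one behind Anderson's bound for the overlap of two Slater determinants \cite{An}.

\begin{lem}\label{overlap}
Let $\alpha\in\C^K$, and let $\varphi=\varphi_\alpha$ be as in Lemma \ref{intertwine}. Then
\[
|\langle D(\alpha)s_\lambda,s_\lambda\rangle|^2\le
\exp\Big(-\sum_{k\ge1}(2h_k+k)\,|\widehat{\sin\varphi}(k)|^2\Big).
\]
\end{lem}
\pf Put $U=e^{i\varphi}$ and $X=X(\lambda)$, and let $Y$ be a finite subset of $X$. The orthogonal projection $\prod_{x\in Y}\psi_x\psi_x^*$ fixes $s_\lambda$. Hence, by Lemma \ref{intertwine},
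\[
|\langle D(\alpha)s_\lambda,s_\lambda\rangle|\le\Big\|\prod_{x\in Y}\psi_x^*\,D(\alpha)s_\lambda\Big\|
=\Big\|\prod_{x\in Y}\psi(\overline U\zeta^x)^*\,s_\lambda\Big\| .
\]
The operators $\psi_y^*$ anticommute, and $\psi_y^*s_\lambda=0$ for $y\notin X$. So we may replace each $\overline U\zeta^x$ by its projection to the closed span of the $\zeta^y$ with $y\in X$. This projection has squared norm $1-\sum_{y\notin X}|\widehat U(x-y)|^2$.

Now use $1-t\le e^{-t}$, and let $Y$ increase to $X$. By Lemma \ref{hooks} (2), we get
\[
|\langle D(\alpha)s_\lambda,s_\lambda\rangle|^2\le
\exp\Big(-\sum_{k\ge1}\big(h_k|\widehat U(k)|^2+(h_k+k)|\widehat U(-k)|^2\big)\Big).
\]
Replacing $\alpha$ by $-\alpha$ does not change the left-hand side, and exchanges $|\widehat U(k)|$ with $|\widehat U(-k)|$. We take the geometric mean of the two bounds. The lemma follows, because $\sin\varphi=(U-\overline U)/2i$ gives
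\[
2\,|\widehat{\sin\varphi}(k)|^2\le|\widehat U(k)|^2+|\widehat U(-k)|^2 .
\]
\qed

\begin{prop}\label{large}
There is an absolute constant $d_0$ such that $P(\lambda,\mu)\le e^{-c\,d(\lambda)}$ whenever $d(\lambda)\ge d_0$.
\end{prop}
\pf Let $d=d(\lambda)\ge20$. By Proposition \ref{mult}, there is an absolute constant $m_*$ such that $P(\lambda,\mu)\le e^{-d}$ if $m_k>m_*$ for at least $d/96$ values of $k$. So we may assume that there are fewer such values.

Let $0<\epsilon\le1/96$ be an absolute constant to be chosen below, and put $N=\lfloor\epsilon d\rfloor$. We take $d$ so large that $N\ge1$. By Lemma \ref{hooks} (3), there is a set $K$ of $N$ integers such that
\begin{equation}\label{goodK}
d/48\le k\le d,\qquad h_k\ge k/12,\qquad m_k\le m_*\qquad(k\in K).
\end{equation}

Write $e_\mu=e_\rho\otimes e'$ in $\F_K\otimes\F_K'$, where $\rho$ consists of the parts of $\mu$ lying in $K$. Put $\cL(\alpha)=\langle D(\alpha)e_\rho,e_\rho\rangle$. This is a real integrable function by \eqref{laguerre}, and $\int\cL^2\,d\alpha=1$ by \eqref{moyal}. Expand $s_\lambda=\sum_iv_i\otimes w_i$, where $(w_i)$ is an orthonormal basis of $\F_K'$ containing $e'$. By \eqref{moyal} and dominated convergence,
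\begin{equation}\label{weyl}
P(\lambda,\mu)\le\sum_i|\langle v_i,e_\rho\rangle|^2
=\int_{\C^K}\langle D(\alpha)s_\lambda,s_\lambda\rangle\,\cL(\alpha)\,d\alpha .
\end{equation}

Choose an absolute constant $B\ge1$ such that
\[
e^{-B/4}\int_0^\infty e^{-x/4}|L_m(x)|\,dx\le e^{-1}\qquad(0\le m\le m_*).
\]
The part of the integral \eqref{weyl} over $|\alpha|^2>BN$ is then bounded in absolute value by
\[
e^{-BN/4}\int e^{|\alpha|^2/4}|\cL(\alpha)|\,d\alpha\le e^{-N}.
\]
Applying the Cauchy--Schwarz inequality to the rest, we obtain
\begin{equation}\label{split}
P(\lambda,\mu)\le e^{-N}+I^{1/2},\qquad
I=\int_{|\alpha|^2\le BN}|\langle D(\alpha)s_\lambda,s_\lambda\rangle|^2\,d\alpha .
\end{equation}

Suppose that $|\alpha|^2\le BN$, and put $\varphi=\varphi_\alpha$ and $f=\varphi-\sin\varphi$. Define $\gamma(\alpha)\in\C^K$ by $\gamma(\alpha)_k=i\sqrt k\,\widehat f(k)$. Then $i\sqrt k\,\widehat{\sin\varphi}(k)=\alpha_k-\gamma(\alpha)_k$ for $k\in K$. By Lemma \ref{overlap} and \eqref{goodK},
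\[
|\langle D(\alpha)s_\lambda,s_\lambda\rangle|^2\le\exp\Big(-\frac76\,|\alpha-\gamma(\alpha)|^2\Big).
\]
We do not claim that $\gamma(\alpha)$ is small, only that it lies in a set with a small covering number. Indeed, $|t-\sin t|\le t^2$ for real $t$, and so
\[
\|f\|_1\le\|\varphi\|_2^2=2\sum_{k\in K}|\alpha_k|^2/k\le96B\epsilon .
\]
Apply Lemma \ref{cover} with $M=d$ and $s=\epsilon^{3/2}d$. It gives a set $Y\subset\C^K$ of at most $\exp(C\epsilon^{9/8}d)$ points, such that each $\gamma(\alpha)$ is within distance
\[
R=288B\epsilon^{3/4}\sqrt d
\]
of some $y\in Y$. For this $y$, we have $\frac76|\alpha-\gamma(\alpha)|^2\ge\frac98|\alpha-y|^2-32R^2$. Therefore
\[
I\le e^{32R^2}\sum_{y\in Y}\int_{\C^K}e^{-\frac98|\alpha-y|^2}d\alpha
\le\exp\big(CB^2\epsilon^{3/2}d+C\epsilon^{9/8}d\big)\Big(\frac89\Big)^{N}.
\]
Here $B$ and $C$ do not depend on $\epsilon$. For a sufficiently small $\epsilon$ and all large $d$, the right-hand side is at most $e^{-\epsilon d/10}$. The proposition follows from \eqref{split}. \qed

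\begin{thm}\label{durfee}
For all partitions $\lambda,\mu$ of $n\ge2$, we have
\[
\chi^\lambda(\mu)^2\le e^{-c\,d(\lambda)}z_\mu .
\]
\end{thm}
\pf By Proposition \ref{large}, it remains to bound $P(\lambda,\mu)$ away from $1$ when $d(\lambda)<d_0$. Suppose that $P(\lambda,\mu)>1/2$. By Proposition \ref{mult}, the number of distinct parts of $\mu$ is bounded. The operator $a_k^*a_k$ is diagonal in the basis $(e_\rho)$, and has eigenvalue $m_k$ on $e_\mu$. So \eqref{MN} and Lemma \ref{hooks} (1) give
\[
km_k\,P(\lambda,\mu)\le k\|a_ks_\lambda\|^2=h_k\le2d_0 .
\]
Hence $n=\sum_kkm_k$ is bounded, and only finitely many pairs $(\lambda,\mu)$ remain. Each of them has $P(\lambda,\mu)<1$, because the trivial character and the sign character both contribute to $\sum_\lambda P(\lambda,\mu)=1$. \qed

\section{General case}

Let $\mu$ be a partition of $n\ge2$, and let $W=W(\mu)$ be as in \eqref{W}. The minimum there is attained, by weak-$*$ compactness. Note that $\mu$ has at most $W/\log2$ distinct parts. In particular, $W\ge\log2$.

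\subsection{Characterization of $\Delta(\mu)$}

\begin{prop}\label{lower}
We have $W\le C\Delta(\mu)$.
\end{prop}
\pf Put $t=\Delta(\mu)$, and choose $\lambda$ with $P(\lambda,\mu)=e^{-t}$. Let $d=d(\lambda)$. Theorem \ref{durfee} gives $d\le Ct$, and then Proposition \ref{mult} gives $H(\mu)\le Ct$.

Let $K=\{1,\cdots,n\}$. For $\theta\in\T^K$, put $\beta(\theta)=(\sqrt{m_k}\,e^{2\pi i\theta_k})_{k\in K}$. By \eqref{laguerre},
\[
\int_{\T^K}e^{-2\pi i\sum_km_k\theta_k}\,\kappa_{\beta(\theta)}\,d\theta
=\prod_{k\in K}\Big(\frac{m_k^{m_k}e^{-m_k}}{m_k!}\Big)^{1/2}e_\mu ,
\]
where $0^0=1$. Stirling's formula gives
\begin{equation}\label{stirling}
m^me^{-m}/m!\ge(1+m)^{-2}\qquad(m\ge0).
\end{equation}
So there is a $\beta=\beta(\theta)$ with $|\langle s_\lambda,\kappa_\beta\rangle|\ge e^{-t/2-H(\mu)}$. By Proposition \ref{coherent},
\[
\dist(\beta,\cC_d(K))^2\le t+2H(\mu).
\]
Hence there is a measure $\nu$ with $\|\nu\|\le2d$ and
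\[
\sum_{k=1}^n\Big(\sqrt{m_k}-\frac{|\widehat\nu(k)|}{\sqrt k}\Big)^2
\le\sum_{k=1}^n\Big|\beta_k-\frac{\widehat\nu(k)}{\sqrt k}\Big|^2\le2d+2t+4H(\mu).
\]
It follows that $W\le4d+2t+5H(\mu)\le Ct$. \qed\vskip3mm

For the opposite inequality, we construct a vector which is supported on partitions with a small Durfee square and has a large inner product with $e_\mu$. The first step is to replace the minimizing measure by unit point masses. Put $r=\lceil W\rceil$ and $\Lambda=\log(2+n/W^2)$.

\begin{lem}\label{points}
There are complex numbers $x_1,\cdots,x_r,y_1,\cdots,y_r$ of modulus less than $1$ such that the numbers $\beta_k=k^{-1/2}\sum_{j=1}^r(x_j^k-y_j^k)$ satisfy
\[
\sum_{k\ge1}(\sqrt{m_k}-|\beta_k|)^2\le CW\Lambda,\qquad
\sum_{k:\,m_k>0}(\sqrt{m_k}-|\beta_k|)^2\le CW .
\]
\end{lem}
\pf Let $\nu$ attain the minimum in \eqref{W}, so that $\|\nu\|\le r$. Add multiples of Lebesgue measure to the positive and negative parts of $\nu$, to obtain positive measures $\nu_+$ and $\nu_-$ of mass exactly $r$. Then $\widehat\nu(k)=\widehat\nu_+(k)-\widehat\nu_-(k)$ for $k\ge1$.

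Cutting at its quantiles, write $\nu_+$ as a sum of $r$ probability measures supported on closed arcs $I_1,\cdots,I_r$ of total length at most $1$. Let $\theta_1,\cdots,\theta_r$ be independent random points with these distributions. Define $\theta_1',\cdots,\theta_r'$ from $\nu_-$ in the same way, independently of the $\theta_j$. The variance of $e^{-2\pi ik\theta_j}$ is at most $\min(1,(2\pi k|I_j|)^2)\le\min(1,2\pi k|I_j|)$. Hence the errors
\[
\varepsilon_k=\sum_{j=1}^r\big(e^{-2\pi ik\theta_j}-e^{-2\pi ik\theta_j'}\big)-\widehat\nu(k)
\]
have mean zero and satisfy $\mathbb{E}|\varepsilon_k|^2\le2\min(r,2\pi k)$.

Put $\xi=e^{-r/n}$, $x_j=\xi e^{-2\pi i\theta_j}$ and $y_j=\xi e^{-2\pi i\theta_j'}$. Then
\[
\frac13(\sqrt{m_k}-|\beta_k|)^2\le(1-\xi^k)^2m_k
+\xi^{2k}\Big(\sqrt{m_k}-\frac{|\widehat\nu(k)|}{\sqrt k}\Big)^2+\xi^{2k}\frac{|\varepsilon_k|^2}{k}.
\]
The first terms on the right have sum at most $\sum_k(kr/n)m_k=r$. The second terms have sum at most $W+r^2\sum_{k>n}\xi^{2k}/k\le W+r$. The sum of the third terms has expectation at most
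\[
4\pi r+2r\sum_{k>r}\frac{e^{-2kr/n}}{k}\le CW\Lambda .
\]
Each single third term has expectation at most $4\pi$, so their sum over the $k$ with $m_k>0$ has expectation at most $4\pi W/\log2$. By Markov's inequality, some outcome makes both of these sums at most three times their expectations. \qed

\begin{prop}\label{upper}
We have $\Delta(\mu)\le CW\Lambda$.
\end{prop}
\pf Let $\beta$ be the square-summable sequence of Lemma \ref{points}. Put $b_k=|\beta_k|^2$ and $\delta_k=(\sqrt{m_k}-\sqrt{b_k})^2$. Let $S=\{\,k\mid b_k<m_k/4\,\}$. For $k\in S$ we have $0<m_k\le4\delta_k$, and so $\sum_{k\in S}m_k\le CW$. Consider
\[
v=\prod_{k\in S}(a_k^*)^{m_k}\,\kappa_\beta\in\F .
\]

By the Cauchy identity, the coefficient of $s_\lambda$ in $\kappa_\beta$ is $e^{-|\beta|^2/2}$ times the value of $s_\lambda$ at $p_k=\sum_j(x_j^k-y_j^k)$. This value is a hook Schur function in $r+r$ variables, and it vanishes unless $\lambda_{r+1}\le r$, that is, unless $d(\lambda)\le r$ (see \cite{BR} or \cite[I.3, Example 23]{Mac}). By \eqref{MN}, each $a_k^*$ moves one bead, and so it increases the side of the Durfee square by at most one. Hence $v$ involves only those $s_\lambda$ with
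\[
d(\lambda)\le d_1:=r+\sum_{k\in S}m_k,\qquad\text{where } W\le d_1\le CW .
\]

Let $Q$ be the number of partitions $\lambda$ of $n$ with $d(\lambda)\le d_1$. In Frobenius notation $\lambda=(a_1,\cdots,a_d\,|\,a'_1,\cdots,a'_d)$, we have $n=\sum_i(a_i+\frac12)+\sum_i(a_i'+\frac12)$. Also $\sum_{a\ge0}e^{-\tau(a+1/2)}\le1/\tau$ for $\tau>0$. Taking $\tau=d_1/n$, we get
\[
Q\le e^{\tau n}\sum_{d\le d_1}\frac{\tau^{-2d}}{d!^2}
\le e^{3d_1}\max(1,n/d_1^2)^{2d_1}\le e^{CW\Lambda}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\frac{|\langle v,e_\mu\rangle|^2}{\|v\|^2}\le\sum_{d(\lambda)\le d_1}P(\lambda,\mu)\le Q\,e^{-\Delta(\mu)} .
\end{equation}

Both $v$ and $e_\mu$ are products of series in the separate variables $p_k$. So the left-hand side of \eqref{CS} is a product of factors $q_k$ $(k\ge1)$. Fix $k$, and write $m=m_k$ and $b=b_k$. There are three cases.
\begin{itemize}
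\item[(i)] If $m=0$, then $q_k=e^{-b}=e^{-\delta_k}$.

\item[(ii)] If $m>0$ and $k\notin S$, then $q_k=e^{-b}b^m/m!$. Put $y=\sqrt{b/m}\ge1/2$. Since $\log y\ge1-1/y$, we have
\[
y^2-1-2\log y\le(y-1)^2(y+2)/y\le5(y-1)^2 .
\]
With \eqref{stirling}, this gives $q_k\ge(1+m)^{-2}e^{-5\delta_k}$.

\item[(iii)] Suppose that $k\in S$. The $k$th factor of $v$ has inner product $\sqrt{m!}\,e^{-b/2}$ with that of $e_\mu$. Since $a_k^m(a_k^*)^m=m!\sum_j\binom mj(a_k^*)^ja_k^j/j!$, its squared norm is $m!\sum_j\binom mjb^j/j!\le m!\,2^me^b$. So $q_k\ge2^{-m}e^{-2b}\ge e^{-5m/4}\ge e^{-5\delta_k}$.
\end{itemize}
Therefore $\prod_kq_k\ge\exp(-2H(\mu)-5\sum_k\delta_k)\ge e^{-CW\Lambda}$, and the proposition follows from \eqref{CS}. \qed\vskip3mm

Propositions \ref{lower} and \ref{upper} together give the main result.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for every partition $\mu$ of $n\ge2$,
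\[
c\,W(\mu)\le\log\frac{z_\mu}{\max_\lambda\chi^\lambda(\mu)^2}\le C\,W(\mu)\log\Big(2+\frac{n}{W(\mu)^2}\Big).
\]
\qed
\end{thm}

Since $x\log(2+x^{-2})\to0$ as $x\to0$, we obtain

\begin{cor}
Along any sequence of cycle types with $n\to\infty$, we have $\max_\lambda|\chi^\lambda(\mu)|=e^{-o(\sqrt n)}\sqrt{z_\mu}$ if and only if $W(\mu)=o(\sqrt n)$. \qed
\end{cor}

\begin{ex}{\rm
(1) Let $\mu=(1^n)$. Since $|\widehat\nu(1)|\le\|\nu\|$, we have $W(\mu)\ge\sqrt n-1/4$. So the theorem recovers the bound $\Delta(1^n)\ge c\sqrt n$ of \cite{VK}, though not their value of $c$.

(2) Let $\mu=(k^m)$ with $m\le k$ and $k\ge2$. Taking $\nu=0$ gives $W(\mu)\le2m$. For any $\nu$, either $\|\nu\|\ge\sqrt{km}/2\ge m/2$, or the $k$th term of the second sum in \eqref{W} is at least $m/4$. So $W(\mu)\ge m/4$. By Proposition \ref{rect}, $\Delta(\mu)$ has order $m\log(2k/m)$. Hence the right-hand inequality in Theorem \ref{main} is sharp, up to the constant, for all these classes.}
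\end{ex}

\subsection{Permutations without long cycles}

\begin{lem}\label{structure}
Call a cycle length $k$ \emph{heavy} if $km_k>4W^2$. Then there are at most $4W$ cycles of heavy length.
\end{lem}
\pf Let $\nu$ attain the minimum in \eqref{W}. If $k$ is heavy, then $|\widehat\nu(k)|\le W<\sqrt{km_k}/2$. Hence $m_k\le4(\sqrt{m_k}-|\widehat\nu(k)|/\sqrt k)^2$, and we sum this over the heavy $k$. \qed\vskip3mm

The cycles whose lengths are not heavy contain at most $4W^3/\log2$ letters. By Theorem \ref{main}, we obtain

\begin{cor}\label{long}
If $\Delta(\mu)\le t$, then all but $Ct^3$ of the $n$ letters lie in at most $Ct$ cycles. In particular, if $\Delta(\mu)\le t\le cn^{1/3}$, then there is a cycle of length at least $cn/t$. \qed
\end{cor}

The next construction shows that the exponent $1/3$ cannot be increased.

\begin{lem}\label{fejer}
For integers $1\le\ell\le n$, there is a partition $\mu$ of $n$ with all parts at most $\ell$ such that
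\[
W(\mu)\le2\sqrt{n/\ell}+2\ell+\ell\log(1+n).
\]
\end{lem}
\pf Let $\nu$ be $A$ times the Fej\'er kernel of degree $\ell$. Thus $\|\nu\|=A$, and $\widehat\nu(k)=A\max(0,1-k/(\ell+1))$ for $k\ge1$. Choose $A>0$ so that $\sum_{k\ge1}\widehat\nu(k)^2=n$. Since $\sum_{k=1}^\ell(1-k/(\ell+1))^2\ge\ell/4$, we have $A\le2\sqrt{n/\ell}$.

Put $b_k=\widehat\nu(k)^2/k$, so that $\sum_kkb_k=n$. Starting from $\rho_{\ell+1}=0$, define for $k=\ell,\ell-1,\cdots,1$
\[
m_k=\lfloor b_k+\rho_{k+1}/k\rfloor,\qquad\rho_k=\rho_{k+1}+k(b_k-m_k).
\]
Then $0\le\rho_k<k$, $m_k\ge0$ and $|m_k-b_k|\le2$. The number $\rho_1=n-\sum_kkm_k$ is an integer, so it is zero. Hence $\mu=(1^{m_1},\cdots,\ell^{m_\ell})$ is a partition of $n$. Finally, $(\sqrt{m_k}-\sqrt{b_k})^2\le|m_k-b_k|\le2$ for $k\le\ell$, and $H(\mu)\le\ell\log(1+n)$. \qed\vskip3mm

Let $\Delta(n,\ell)$ be the minimum of $\Delta(\mu)$ over the partitions $\mu$ of $n$ with all parts at most $\ell$, and let $\Phi(n,\ell)$ be as in \eqref{Phi}.

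\begin{thm}\label{phase}
For integers $n\ge2$ and $1\le\ell\le n$, we have
\[
c\,\Phi(n,\ell)\le\Delta(n,\ell)\le C\,\Phi(n,\ell)\log^2n .
\]
If $\ell\le n^{1/4}$, then $\log^2n$ may be replaced by $\log2\ell$.
\end{thm}
\pf Suppose that all parts of $\mu$ are at most $\ell$. By Lemma \ref{structure},
\[
n\le4W\ell+4W^2\min(\ell,W/\log2).
\]
One of the two terms is at least $n/2$. So either $W\ge n/(8\ell)$, or both $W^2\ge n/(8\ell)$ and $W^3\ge(n\log2)/8$. In either case,
\[
W\ge\frac18\min\Big(\frac n\ell,\ \max\big(\sqrt{n/\ell},\,n^{1/3}\big)\Big)=\frac18\,\Phi(n,\ell).
\]
The lower bound follows from Theorem \ref{main}.

If $\ell\le n^{2/3}$, apply Lemma \ref{fejer} with $\min(\ell,\lfloor n^{1/3}\rfloor)$ in place of $\ell$. This gives a $\mu$ with $W(\mu)\le C\Phi(n,\ell)\log n$. If $\ell>n^{2/3}$, take a $\mu$ with $\lceil n/\ell\rceil$ parts, each at most $\ell$. Then $\nu=0$ gives $W(\mu)\le4n/\ell$. In both cases, Theorem \ref{main} gives the upper bound.

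Finally, if $\ell\le n^{1/4}$, then the partition of Lemma \ref{fejer} satisfies $c\sqrt{n/\ell}\le W(\mu)\le C\sqrt{n/\ell}$. So the logarithm in Theorem \ref{main} is at most $C\log2\ell$. \qed

\begin{cor}
For every $\delta>0$, there is an $\ell$ with the following property. For all sufficiently large $n$, there are a permutation $\sigma\in S_n$ with no cycle longer than $\ell$ and an irreducible character $\chi$ such that
\[
|\chi(\sigma)|\ge e^{-\delta\sqrt n}\,|Z(\sigma)|^{1/2}.
\]
\qed
\end{cor}

\begin{rem}{\rm
The cycle types in Lemma \ref{fejer} have about $A^2/k$ cycles of length $k$ when $k$ is small compared with $\ell$. This is the profile of the Ewens distribution with parameter $A^2$. For an integer $A$, that distribution is linked to the partitions with at most $A$ rows by the character $\sigma\mapsto A^{\#\text{cycles of }\sigma}$, as in the work of Kerov, Olshanski and Vershik \cite{KOV}. The vector $v$ in Proposition \ref{upper} may be regarded as a version of this character adapted to an arbitrary cycle type.}
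\end{rem}

\end{document}
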